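\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Disc}{Dis}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Op}{Op}

\title{The exact asymptotic discrepancy of online thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent uniform points of $[0,1)^d$ are shown to an overseer, who may reject each with probability at most $\beta$ and may never reject two in a row. Dwivedi, Feldheim, Gurel-Gurevich and Ramdas showed that the retained points can have discrepancy $O(\log^{2d+1}n)$, and Ezeunala, Jha and Jiang improved this to $O(\log^{d+1}n)$. For every $d\ge2$ and $\beta\in(0,1]$ we determine the optimum, including its leading constant: it is $c_d\beta^{-1}\log^{d+1/2}n$. The constant is given by a convex variational problem, which we solve in the plane, where $c_2=0.3475\ldots$. We also show that seeing both candidates before choosing lowers the optimum by a factor of exactly $\sqrt2$.
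\end{abstract}

\section{Introduction}

The \emph{discrepancy} of the first $n$ terms of a sequence $Z$ in $[0,1)^d$ is
\[
\Disc(Z^n)=\sup_B\big|\#\{t\le n: Z_t\in B\}-n|B|\big|,
\]
where $B$ runs over the axis-parallel boxes. For independent uniform points it is typically of order $\sqrt n$. We ask how far it can be reduced by a limited right of rejection.

In \emph{$(1+\beta)$-thinning}, introduced in \cite{DFGR}, the point $Z_t$ is produced as follows. The overseer picks a function $f_t:[0,1)^d\to[1-\beta,1]$, which may depend on the whole past. A uniform candidate $x$ is then kept with probability $f_t(x)$. If it is rejected, a fresh uniform point is kept instead. The main theorem of \cite{DFGR} gives a strategy for which $\limsup\Disc(Z^n)/\log_2^{2d+1}n\le100(d^2+1)/\beta$ almost surely. The best later bound that we know of is $O_{d,\beta}(\log^{d+1}n)$ \cite{EJJ}. Our main result identifies the optimal exponent and the optimal constant. Logarithms are natural.

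\begin{thm}\label{thm:main}
Let $d\ge2$ and $\beta\in(0,1]$, and let $c_d$ be defined by \eqref{eq:cd} below.
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a $(1+\beta)$-thinning strategy which almost surely satisfies
\[
\limsup_{n\to\infty}\frac{\Disc(Z^n)}{\log^{d+1/2}n}\le\frac{c_d}\beta+\eps.
\]
\item[(b)] Every $(1+\beta)$-thinning strategy almost surely satisfies
\[
\limsup_{n\to\infty}\frac{\Disc(Z^n)}{\log^{d+1/2}n}\ge\liminf_{n\to\infty}\frac{\max_{t\le n}\Disc(Z^t)}{\log^{d+1/2}n}\ge\frac{c_d}\beta.
\]
\end{enumerate}
\end{thm}

In the \emph{$(1+\beta)$-choice} model, with probability $\beta$ the overseer sees two independent uniform points and keeps one of them. Otherwise a single uniform point is kept.

\begin{thm}\label{thm:choice}
Theorem~\ref{thm:main} holds for $(1+\beta)$-choice strategies with $c_d/\sqrt2$ in place of $c_d$.
\end{thm}

To define the constant, let $\Delta=\{\sigma\in[0,1]^d:\sum_j\sigma_j\le1\}$ and write $\sigma_0=1-\sum_{j=1}^d\sigma_j$. A \emph{pattern} is a vector $p=(p_0,p_1^0,p_1^1,\dots,p_d^0,p_d^1)\in[0,1]^{2d+1}$. Put
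\[
\omega_p(\sigma)=\ind_{\sigma_0\le p_0}\prod_{j=1}^d\frac{\ind_{\sigma_j\le p_j^0}+\ind_{\sigma_j\le p_j^1}}2,
\qquad
e(p)=\Big(p_0+\sum_{j=1}^d(p_j^0+p_j^1)-1\Big)_+.
\]
Call $\rho:\Delta\to[0,\infty)$ \emph{admissible} if $\int_\Delta\rho\,\omega_p\le e(p)$ for all $p$. Then
\begin{equation}\label{eq:cd}
I_d=\sup_{\rho\text{ admissible}}\int_\Delta\rho^{1/3},\qquad c_d=2^{d/2}\pi^{1/2-d}I_d^{3/2}.
\end{equation}
We shall see that $1\le d!\,I_d^{3/2}\le\sqrt{2d}$, and that
\begin{equation}\label{eq:c2}
c_2=\frac{2(4-\sqrt7)}9\Big(\frac{12+2\sqrt7}{5\pi}\Big)^{3/2}=0.3475\ldots
\end{equation}
Informally, $\sigma$ stands for the frequencies $|k_j|\approx n^{\sigma_j}$, and a pattern specifies a precision for the time and for each of the $2d$ endpoints of a box. The function $\rho$ describes how the cost of a large deviation is spread over frequencies. Deviations that are not admissible are rare enough for the overseer to suppress at no leading-order cost.

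Our proofs require $d\ge2$, and we do not determine the constant for $d=1$. We also make no claim about running time. Sections~\ref{sec:prelim} and~\ref{sec:kernels} contain the tools, Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:main}, and Sections~\ref{sec:choice} and~\ref{sec:plane} prove Theorem~\ref{thm:choice} and \eqref{eq:c2}.

\section{Related Work}

\subsection{Two choices and thinning}
Both models descend from the balanced allocations of Azar, Broder, Karlin and Upfal \cite{ABKU} and the $(1+\beta)$-choice process of Peres, Talwar and Wieder \cite{PTW}. It was conjectured in \cite{DFGR} that a particular greedy rule has discrepancy $O(\log^{d+1}n)$. Ezeunala, Jha and Jiang \cite{EJJ} reached this bound with a different rule, based on linear feedback from the Haar coefficients. Our strategy also starts from linear feedback. We do not analyse the greedy rule.

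Smirnov and Vershynin \cite{SV1,SV2} studied a two-sample problem in which any point may be discarded, subject to a budget on the expected number of discards. Lei \cite{Lei} proved that the optimal prefix discrepancy in that model has order $\log^{d+1/2}n$, up to unspecified constants. The upper bound there uses a Metropolis rule, which does not respect the pointwise restriction on rejections imposed here.

\subsection{Discrepancy theory and the origins of the method}
A half-integer exponent also governs Tusn\'ady's problem, by the upper bound of Nikolov \cite{Nik} and the lower bounds of Wei \cite{Wei}, Lei \cite{Lei} and Wengiel \cite{Wen}. Our lower bound tests the discrepancy against a Riesz product, as in Hal\'asz's method \cite{Hal}. As in \cite{Wen}, the product is random and only its linear part matters. We control it by the truncated second moment method of multiplicative chaos; see \cite{Ber}. Constraints indexed by substructures, like those in \eqref{eq:cd}, appear in the random energy model of Bolthausen and Kistler \cite{BK}. Our treatment of dangerous regions adapts Beck's device of freezing variables \cite{Beck}.

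\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is large, $L=\log n$ and $\ell=(\log L)^2$. Constants may depend on all fixed parameters unless we say otherwise. We write $X\lesssim Y$ for $X\le CY$, and $X\lessapprox Y$ for $X\le C\ell^CY$. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$. An estimate holds \emph{with high probability} (w.h.p.) if, for every $A$, it holds with probability at least $1-n^{-A}$ for large $n$, with a multiplicative constant depending on $A$.

\subsection{Conditional densities}
Identify the cube with the torus $\T^d$. Given the past, $Z_t$ has density $1+b_t$, where $b_t=f_t-\int f_t$. Hence $|b_t|\le1$, and
\begin{equation}\label{eq:budget}
\Big|\int b_tF\Big|\le\frac\beta2\int|F|\qquad\text{whenever }\int F=0.
\end{equation}
Conversely, as in \cite{DFGR}, if $|\tilde b_t|\le\beta/2$ then $f_t=1-\beta/2+\tilde b_t$ realizes $b_t=\tilde b_t-\int\tilde b_t$.

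We write $z=(x,t)$ for points of space-time $\T^d\times\Z$, which carries Lebesgue measure times counting measure. For a predictable function $f$ on space-time, with time slices $f_t$, put
\[
\xi_t=\delta_{Z_t}-(1+b_t)\,dx,\qquad M_s(f)=\sum_{t\le s}\xi_t(f_t),\qquad\cE_s(f)=\prod_{t\le s}\big(1+\xi_t(f_t)\big),
\]
and $M=M_\infty$. Both $M_s(f)$ and $\cE_s(f)$ are martingales. The conditional covariance of $\xi_t(f_t)$ and $\xi_t(f'_t)$ is
\begin{equation}\label{eq:cov}
\int f_tf'_t(1+b_t)+O(\|f_t\|_1\|f'_t\|_1),
\end{equation}
and the conditional variance of $\xi_t(f_t)$ is at most $\int f_t^2(1+b_t)\le2\|f_t\|_2^2$.

\subsection{Concentration bounds}
Let $X$ be a martingale started at $0$, with predictable variation $\ip X$. Freedman's inequality \cite{Fre} states that if its increments are bounded by $J$, then with probability at least $1-2e^{-x}$ we have $|X_s|\le\sqrt{2vx}+Jx$ for all $s$ with $\ip X_s\le v$. Pinelis' inequality \cite[Theorem 4.1]{Pin} states that for $q\ge2$,
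\[
\|X_s\|_{L^q}\lesssim\sqrt q\,\|\ip X_s^{1/2}\|_{L^q}+q\,\big\|\max_{t\le s}|X_t-X_{t-1}|\big\|_{L^q}.
\]
Write $\|\cdot\|_*$ for the $L^q(\Pr)$ norm with $q=L$, so that $|X|\lesssim\|X\|_*$ w.h.p. Bounding the $q$-th power of the maximum by a sum, we obtain, for predictable $f$ supported on $O(n)$ times,
\begin{equation}\label{eq:ros}
\|M(f)\|_*\lesssim\sqrt L\,\|F\|_2+L\|F\|_\infty,\qquad\text{where }F(z)=\|f(z)\|_*.
\end{equation}

\subsection{The variational problem}
We have $\int_\Delta\omega_p\le\min(1,e(p)^d)/d!$, so the constant $\rho=d!$ is admissible. The \emph{full} pattern $(1,\dots,1)$ forces $\int\rho\le2d$. With H\"older's inequality this gives $1\le d!\,I_d^{3/2}\le\sqrt{2d}$.

\begin{lemma}\label{lem:dual}
For every $\eps>0$ there are weights $\mu_p>0$ on a finite set of patterns, containing the full pattern, which are invariant under each swap $p_j^0\leftrightarrow p_j^1$ and satisfy
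\[
e_0^{1/2}J_0\le I_d^{3/2}+\eps,\qquad\text{where }e_0=\sum_p\mu_pe(p),\quad J_0=\int_\Delta\Big(\sum_p\mu_p\omega_p\Big)^{-1/2}.
\]
\end{lemma}
\begin{proof}
In terms of $v=\rho^{1/3}\in L^3(\Delta)$ the objective is linear and the constraints are closed and convex. The full pattern confines $v$ to a weakly compact set. Hence finitely many constraints, including the full one, give a value $I'$ arbitrarily close to $I_d$. Constraints with $e(p)=0$ are void, and $v=0$ satisfies the others strictly. Lagrange duality therefore provides $\mu_p\ge0$ with
\[
I'=e_0+\sup_{v\ge0}\int_\Delta\Big(v-v^3\sum_p\mu_p\omega_p\Big)=e_0+\frac{2J_0}{3\sqrt3}\ge(e_0J_0^2)^{1/3}.
\]
Symmetrize the weights and add a small weight on the full pattern.
\end{proof}

\section{Kernels}\label{sec:kernels}

\subsection{Envelopes}
A \emph{shape} is a vector $r\in\Z_{\ge0}^d$, and $|\cdot|$ denotes its $\ell^1$ norm. Two shapes are \emph{near} if $|r-r'|\le\ell$, and \emph{far} otherwise. For $W\ge1$, $y\in[-\frac12,\frac12]^d$ and $|\tau|\le2n$ let
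\[
\kappa_{r,W}(y,\tau)=\frac1W\Big(1+\frac{|\tau|}{W2^{|r|}}\Big)^{-2}\prod_j(1+2^{r_j}|y_j|)^{-2},\qquad K_W=\sum_r\kappa_{r,W},
\]
and let both vanish for $|\tau|>2n$. Thus $\kappa_{r,W}$ has mass $O(1)$ and is spread over a space-time cell of volume $W$. We abbreviate
\[
V=L^d,\quad V'=L^{d+1/2},\quad K=K_V,\quad K'=K_{V'},\quad R=K*K,\quad R'=K'*K',
\]
and write $[z]=(1+|\tau|)\prod_j|y_j|$ for $z=(y,\tau)$.

\begin{lemma}\label{lem:env}
Let $W,W'\in\{V,V'\}$.
\begin{enumerate}
\item[(a)] The set $\{[z]\le x,\ |\tau|\le4n\}$ has measure $\lesssim x(L+\log_+\frac1x)^d$. Both $K(z)$ and $R(z)$ are $\lesssim V^{-1}(1+\log_+(V/[z]))^d$.
\item[(b)] For fixed $j\ge1$, $\|K_W\|_j^j\lesssim L^dW^{1-j}$. Also $\int K_W(y,\tau)\,dy\lesssim L^d/(1+|\tau|)$.
\item[(c)] $\|R\|_2\lesssim1$, \ $\|K'*K\|_2^2=\ip{R',R}\lessapprox L^{-1/2}$, \ and \ $\ip{R',R^2}\lessapprox L^{-d-1/2}$.
\item[(d)] The sum of $\kappa_{r,W}*\kappa_{r',W'}$ over all $r'$ far from $r$ is uniformly negligible. So is $\kappa_{r,W}*K_{W'}(y,\tau)$ if $|\tau|2^{-|r|}$ or some $2^{r_j}|y_j|$ exceeds a fixed positive power of $n$.
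\end{enumerate}
\end{lemma}
\begin{proof}
The measure bound follows by summing $|\{\prod|y_j|\le u\}|\lesssim u(1+\log_+\frac1u)^{d-1}$ over $\tau$.

Put $u_j=\log_2(2^{r_j}|y_j|)$ and $u_0=\log_2((1+|\tau|)/(W2^{|r|}))$. These numbers sum to $\log_2([z]/W)$, and $W\kappa_{r,W}\lesssim4^{-\sum(u_j)_+}$. The number of shapes with $\sum(u_j)_+\le m$ is $\lesssim(1+m+\log_+(W/[z]))^d$, and is zero if $m<\log_2([z]/W)$. So, for any $W\ge1$,
\begin{equation}\label{eq:K}
K_W(z)\lesssim W^{-1}\big(1+\log_+(W/[z])\big)^d(1+[z]/W)^{-3/2}.
\end{equation}
Convolving one coordinate at a time, and dropping the cutoff in $\tau$ on the right, gives
\[
\kappa_{r,W}*\kappa_{r',W'}\lesssim\kappa_{r\wedge r',W^*},\qquad W^*=\max(W2^{|r|},W'2^{|r'|})\,2^{-|r\wedge r'|}\ge\min(W,W')\,2^{|r-r'|/2}.
\]
This proves (d). It also gives
\begin{equation}\label{eq:R}
K_W*K_W\lesssim\sum_{m\ge0}(m+1)^{2d}K_{2^mW}\lesssim\frac{(1+\log_+(W/[z]))^d(1+\log_+([z]/W))^{2d}}{W+[z]}.
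\end{equation}
The norms and inner products are estimated by integrating \eqref{eq:K} and \eqref{eq:R} over dyadic ranges of $[z]$. The spatial integral is estimated term by term.
\end{proof}

\subsection{Fourier multipliers}
Let $\ip{k_j}=(1+k_j^2)^{1/2}$ and $\ip k=\prod_j\ip{k_j}$. A \emph{symbol} is a smooth function on $\R^d$ with $|\partial^\nu m(k)|\le C_\nu\prod_j\ip{k_j}^{-1-\nu_j}$, uniformly in $n$. A \emph{kernel of volume $W$} is a function $f(y,\tau)$, $0\le\tau\le2n$, with spatial Fourier coefficients $m(k)g(\tau\lambda(k))$. Here $m$ and $W\lambda$ are symbols, $W\lambda\gtrsim1/\ip k$, and $g\in C_c^\infty[0,\infty)$.

A smooth dyadic partition of unity in each $k_j$ splits $f$ into pieces $f_r$ with spectrum in $\{\ip{k_j}\asymp2^{r_j}\text{ for all }j\}$. The piece $f_r$ vanishes for $\tau>CW2^{|r|}$. Summing by parts twice in each $k_j$ gives, for each $\tau\ge0$,
\begin{equation}\label{eq:pieces}
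|f_r|+2^{-r_j}|\partial_jf_r|+W2^{|r|}|\partial_\tau f_r|\lesssim W\kappa_{r,W},\qquad\text{hence}\qquad|f|\lesssim WK_W.
\end{equation}

A \emph{profile} is a smooth function on $\R^d$ that is constant outside a compact set. It is \emph{interior} if it is supported in the interior of $\Delta$. For a positive profile $\theta$ let
\[
\sigma_t(k)=\Big(\frac{\log\ip{k_j}}{\log t}\Big)_{j\le d},\qquad\lambda_t(k)=\frac{\theta(\sigma_t(k))}{\ip k\log^dt}.
\]
For continuous $F$, comparison with an integral gives
\begin{equation}\label{eq:sum}
\sum_{\ip k\le n}\frac{F(\sigma_n(k))}{\ip k}=(2L)^d\Big(\int_\Delta F+o(1)\Big),\qquad\sum_{\ip k>n}\ip k^{-2}\lesssim\frac{L^{d-1}}n.
\end{equation}
From now on $g$ is smooth, nonincreasing, compactly supported and equal to $1$ near $0$, and $G(x)=\int_x^\infty g$. By approximating $e^{-x}$ we can make $\|g\|_1$ arbitrarily close to $1$, and $\|g\|_2^2$, $\|g'\|_2^2$, $\|G\|_2^2$ arbitrarily close to $\frac12$.

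Let $B=\prod_j[x_j^0,x_j^1)$ be a product of arcs of lengths $h_j$. Its corners are $x^c=(x_j^{c_j})_j$ for $c\in\{0,1\}^d$. With $\mathsf s(y)=\prod_j(\{y_j\}-\frac12)$ and alternating signs,
\[
u_B:=\prod_j\big(\ind_{[x_j^0,x_j^1)}-h_j\big)=\sum_c\pm\,\mathsf s(\cdot-x^c).
\]
The Fourier coefficients of $\mathsf s$ extend to a symbol. Likewise $\ind_B$ is a bounded combination of $3^d$ translates of functions with this property. Write $\Op[m]$ for the Fourier multiplier $m$. For profiles $(\alpha_c)$ define
\[
\cA_{B,t}^{(\alpha_c)}(\cdot,s)=\sum_c\pm\Op\big[\alpha_c(\sigma_t)\,g((t-s)\lambda_t)\big]\,\mathsf s(\cdot-x^c),\qquad0<s\le t.
\]
We write $\cA^\alpha_{B,t}$ when all the $\alpha_c$ equal $\alpha$.

\begin{lemma}\label{lem:norm}
The following hold uniformly in $B$ and $t\in[n/2,n]$.
\begin{enumerate}
\item[(a)] $\|\cA_{B,t}^{(\alpha_c)}\|_\infty\lesssim L^{d-1}$ and $\|\cA^\alpha_{B,t}\|_2^2\le C_dL^{2d}\big(\|g\|_2^2\int_\Delta\alpha^2/\theta+o(1)\big)$. For a single profile, both bounds persist if $u_B$ is replaced by $\ind_B-|B|$.
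\item[(b)] If $\alpha_c(\sigma)=\alpha(\sigma)\prod_j\varphi_{j,c_j}(\sigma_j)$ with $\alpha$ interior and $\varphi_{j,0},\varphi_{j,1}\ge0$ smooth, then
\[
\|\cA_{B,t}^{(\alpha_c)}\|_2^2\le\Big(\frac L\pi\Big)^{2d}\Big(\|g\|_2^2\int_\Delta\frac{2^{-d}\sum_c\alpha_c^2}\theta+o(1)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
View the multiplier as a function of $v_j=\log\ip{k_j}\ge0$. It is constant for $\sum v_j\ge CL$. Its mixed derivative $\partial_1\cdots\partial_d$ is $O(1)$ on a slab on which $\sum v_j$ varies by $O(1)$, and is $O(L^{-d})$ elsewhere. So the operator is a multiple of the identity plus a mixture, of total mass $O(L^{d-1})$, of rectangular partial sum operators. The partial sums of $\mathsf s$ and $\ind_B$ are uniformly bounded, which gives the first bound. The second follows from Parseval's identity, \eqref{eq:sum}, and $\sum_{\tau<t}g(\tau\lambda)^2\le\min(n,1+\|g\|_2^2/\lambda)$.

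In (b), Parseval's identity gives
\[
(1+o(1))\,\|g\|_2^2\sum_k\frac{\alpha^2}{\lambda_t}\prod_j\frac{\varphi_{j,0}^2+\varphi_{j,1}^2-2\varphi_{j,0}\varphi_{j,1}\cos(2\pi k_jh_j)}{4\pi^2k_j^2}.
\]
Approximate the profiles by functions constant on small cubes, so that the sum factors on each cube. Then apply \eqref{eq:sum} and the uniform bound
\begin{equation}\label{eq:cos}
\sum_{k=k_1}^{k_2}\frac{\cos(2\pi kh)}k\ge-C\qquad(1\le k_1\le k_2,\ |h|\le\tfrac12).
\end{equation}
For \eqref{eq:cos}, note that the terms with $k|h|\le\frac14$ are nonnegative, and sum the rest by parts.
\end{proof}

Finally, given $\delta>0$, fix a smooth $\varphi:\R\to[0,1]$ equal to $1$ on $(-\infty,2\delta]$ and to $0$ on $[3\delta,\infty)$. Put
\[
\varphi_{p,c}(\sigma)=\varphi(\sigma_0-p_0)\prod_j\varphi(\sigma_j-p_j^{c_j}).
\]
The average of $\varphi_{p,c}$ over $c$ is at least $\omega_p$, with equality off a subset of $\Delta$ of measure $O(\delta)$.

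\section{The thinning strategy}\label{sec:upper}

We would like the noise at frequency $k$ to decay at rate $\lambda_t(k)$. The drift needed for this is roughly Gaussian, so it violates the constraint on $b_t$. We replace it by a bounded function with the same linear response, and feed the resulting error back slowly. Noise that threatens to create an unusually unbalanced box is removed at a faster rate.

\subsection{Definition of the strategy}

\paragraph{Parameters.} Fix a small $\eps>0$. Take $\mu_p$ from Lemma~\ref{lem:dual}, and $g$ with $\|g\|_2^2,\|g'\|_2^2\le(1+\eps)/2$. Put
\[
\varsigma=(1-\eps)\beta/\sqrt{2\pi},\qquad\Theta=(1-5\eps)2^{1-d}\varsigma^2,
\]
and let $\gamma_0>0$ minimize
\begin{equation}\label{eq:opt}
\frac{e_0}{\gamma_0}+\frac{\gamma_0\|g\|_2^2J_0^2}{2\pi^{2d}\Theta}.
\end{equation}
The minimum is $\pi^{-d}J_0(2\|g\|_2^2e_0/\Theta)^{1/2}\le(1+O_d(\eps))\,c_d/\beta$.

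Next fix a small $\delta>0$. By symmetry $\Lambda=\sum_p\mu_p\varphi_{p,c}$ does not depend on $c$, and $J:=\int_\Delta\Lambda^{-1/2}\le J_0$. Let $\theta$ be a positive profile equal to $\Theta\Lambda^{-1/2}/J$ on $\Delta$. On $\Delta$ it is bounded above and below independently of $\delta$. Let $\alpha$ be an interior profile with $0\le\alpha\Lambda\le1$ and $\int_\Delta(1-\alpha\Lambda)\le\delta$.

The clock starts at a large time $n_0$, and all kernels are restricted to times $s>n_0$. The estimates of Section~\ref{sec:conc} are uniform in $n_0$.

\paragraph{Dangerous regions.} An index $i$ consists of a sign, a pattern $p$ from Lemma~\ref{lem:dual}, a product of arcs $B$, and a time $t>n_0$. The measure $di$ is Lebesgue measure on the endpoints of $B$ and counting measure on the rest. Put
\[
a_i=\pm\gamma_t\,\cA_{B,t}^{(\alpha\varphi_{p,c})},\qquad\gamma_t=\gamma_0(\log t)^{1/2-d}.
\]
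Then $\|a_i\|_\infty\lesssim(\log t)^{-1/2}$, and $a_i$ is supported on times in $[t/2,t]$. Define recursively the positive martingales $w_i$ and the predictable function $\chi$ by
\[
w_i(s)=\cE_s(\chi a_i),\qquad\chi(y,s)=\ind\Big\{\int|a_i(y,s)|\,w_i(s-1)\,di\le H_s\Big\},\qquad H_s=e^{(\log\log s)^2}.
\]

\paragraph{Filters.} Let $\Phi^{(1)}_{t,s}$, $\Phi^{(2)}_{t,s}$, $\Phi^{(3)}_{t,s}$ be the operators $\Op[g((t-s)\lambda)]$ with $\lambda$ equal to $\lambda_t$, $\lambda_t/\delta$ and $\lambda_t/\sqrt{\log t}$ respectively. Each is the identity minus convolution with a trigonometric polynomial. For $z=(x,t)$ and $s<t$, let $\psi^{(l)}_z(y,s)$ be the convolution kernel of $\Phi^{(l)}_{t,s}-\Phi^{(l)}_{t-1,s}$ at $x-y$. For $l=1$ its multiplier is
\[
\int_{t-1}^tg'((v-s)\lambda_v)\big(\lambda_v+(v-s)\partial_v\lambda_v\big)\,dv.
\]
The second summand in the bracket obeys the same symbol bounds as the first, with an extra factor $1/\log t$. The other two filters are similar. So for $\sqrt n\le t\le n$, \eqref{eq:pieces} and \eqref{eq:sum} give
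\begin{equation}\label{eq:psi}
\begin{gathered}
|\psi_z^{(1)}|+|\psi_z^{(2)}|\lesssim\min(1,K(z-\cdot)),\qquad|\psi_z^{(3)}|\lesssim K'(z-\cdot),\\
\|\psi_z^{(1)}\|_2^2\le2^d\Theta\|g'\|_2^2+o(1)\le(1-3\eps)\varsigma^2.
\end{gathered}
\end{equation}
For $l=1,2$ let $\tilde\psi_z^{(l)}$ be $\psi_z^{(l)}$ clipped to $[-\eta_t,\eta_t]$, where $\eta_t=(\log\log t)^{2d}/\log^dt$. Write $\eta=\eta_n\lessapprox L^{-d}$. By Lemma~\ref{lem:env}(a), the part removed is dominated by a translate of $CK\ind_{CK>\eta}$, whose $L^1$ and $L^2$ norms are negligible.

\paragraph{The drift.} For a standard Gaussian $N$ put
\[
u(x,v)=\tfrac12(1-\eps)\beta\;\E\sgn\big(x+N\sqrt{\varsigma^2-v}\big),\qquad0\le v\le v_*:=(1-\eps)\varsigma^2.
\]
This function has bounded derivatives, solves $u_v+\frac12u_{xx}=0$, and satisfies $u(0,0)=0$ and $u_x(0,0)=1$. For $z=(x,t)$ let $S_s=M_s(\tilde\psi_z^{(1)})$, with increments $dS_s$ and predictable variation $v_s$. Put
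\[
S(z)=S_{t-1},\qquad Y_s=1+\sum_{s'\le s}u_{xx}(S_{s'-1},v_{s'-1}\wedge v_*)\,dS_{s'},\qquad U(z)=\sum_{s<t}Y_{s-1}\,dS_s.
\]
Let $T(z)=M\big((1-\chi)(\tilde\psi_z^{(2)}-\tilde\psi_z^{(1)})\big)$, and let $\tilde T(z)$ be $T(z)$ clipped at $\pm(\log t)^{-1/5}$. Finally put
\[
E(z)=U(z)+\tilde T(z)-M\big(\chi\psi_z^{(1)}+(1-\chi)\psi_z^{(2)}\big),\qquad\tilde b(z)=U(z)+\tilde T(z)+\ip{\psi_z^{(3)},E}.
\]
All these functions are predictable. The overseer realizes $b_t=\tilde b_t-\int\tilde b_t$ as long as $\|\tilde b_t\|_\infty\le\beta/2$. Otherwise the run \emph{fails}. For the analysis we set $b=0$ from the time of failure on and keep all the other definitions. Comparing increments in $t$ proves the identity
\begin{equation}\label{eq:id}
\sum_{s\le t}(\xi_s+\tilde b_s)=\sum_{s\le t}\Big(\Phi^{(1)}_{t,s}(\chi_s\xi_s)+\Phi^{(2)}_{t,s}((1-\chi_s)\xi_s)+\Phi^{(3)}_{t,s}E_s\Big).
\end{equation}
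For $t\le n$, the kernels $\psi_z^{(l)},\tilde\psi_z^{(l)}$ and the functions of $z$ built from them are deterministically $n^C$-Lipschitz in $x$. So w.h.p.\ estimates for a fixed $z$ extend to all $z$ by a union bound over a grid.

\subsection{Concentration properties}\label{sec:conc}

\begin{lemma}\label{lem:freeze}
Let $\cU$ be a deterministic set of indices with times at most $n$, and let $F\ge0$ be a deterministic function supported on times in $[n^{1/3},n]$. Then w.h.p.
\[
\int_\cU w_i(n)\,di\le2|\cU|+e^\ell L^C,\qquad\ip{F,1-\chi}\le L^C\big(\|F\|_\infty+e^{-\ell}\|F\|_1\big).
\]
\end{lemma}
\begin{proof}
Only indices with times at most $2n$ matter. By \eqref{eq:pieces} there is $P=L^C$ bounding both $\|a_i\|_1$ and $\int|a_i(z)|\,di$. Let $q_{i,s}\ge0$, $s\le n+1$, be deterministic with $\sum_sq_{i,s}\le1$. We claim that w.h.p.
\begin{equation}\label{eq:occ}
\sum_s\int q_{i,s}w_i(s-1)\,di\le2\sum_s\int q_{i,s}\,di+e^\ell L^C.
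\end{equation}
Put $Q_i(s)=\sum_{v>s}q_{i,v}$, $H=H_{n+1}$, and
\[
X_s=\int Q_i(s)\Big(1+\frac1P\sum_{v>s}\|a_{i,v}\|_1\Big)w_i(s)\,di+\sum_{v\le s}\int q_{i,v}w_i(v-1)\,di.
\]
The conditional mean of $X_s-X_{s-1}$ is at most $-N_s/P$, where $N_s=\int Q_i(s)\|a_{i,s}\|_1w_i(s-1)\,di$. Its martingale part is $\xi_s(\Gamma)$, where $\|\Gamma\|_1\le2N_s$ and, by the definition of $\chi$, $\|\Gamma\|_\infty\le2H$. This part is bounded by $4H$ and has variance at most $8HN_s$. Thus $\exp(X_s/(8HP))$ is a supermartingale, and Markov's inequality gives \eqref{eq:occ}.

For the first assertion take $q_{i,s}=\ind_{i\in\cU,\,s=n+1}$. For the second take $q_{i,s}=\int F_s|a_{i,s}|/(P\|F\|_\infty)$, and use $1-\chi\le H_s^{-1}\int|a_i|w_i(s-1)\,di$ and $H_s\ge e^\ell L^{-C}$.
\end{proof}

\begin{lemma}\label{lem:error}
Let $z_0$ have time $n$, and let $F$ be deterministic and supported on times at most $n$, with $|F|\lesssim K'(z_0-\cdot)$. Then $|\ip{F,E}|\lessapprox L^{-1/4}$ w.h.p.
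\end{lemma}
\begin{proof}
By \eqref{eq:ros}, $\|E(z)\|_*\le L^C$. So by Lemma~\ref{lem:env}(b) we may discard the times before $\sqrt n$. Now $E$ is the sum of $U-S$, of $\tilde T-T$, and of a term due to the clipping of $\psi^{(1)}$ and $\psi^{(2)}$. The last term contributes $M(\Gamma)$ with $|\Gamma|$ dominated by a translate of $CK'*(K\ind_{CK>\eta})$. This is negligible by \eqref{eq:ros}.

Next, $\ip{F,U-S}$ is an iterated martingale sum. Its integrand at the pair $(z',z'')$ is predictable at the earlier of the two times, and is bounded by a constant times
\[
\Gamma(z',z'')=\int|F(z)|\,|\tilde\psi^{(1)}_z(z')|\,|\tilde\psi^{(1)}_z(z'')|\,dz.
\]
By Lemma~\ref{lem:env}(c), $\iint\Gamma^2\lesssim\ip{R',R^2}\lessapprox L^{-d-1/2}$. Also $\Gamma\lesssim\eta\,(K'*K)(z_0-z')$, and the same holds with $z''$. The $L^2$ and $L^\infty$ norms of $K'*K$ are $\lessapprox L^{-1/4}$, the latter by Cauchy--Schwarz. So the three mixed norms of $\Gamma$ that involve a supremum are $\lessapprox\eta L^{-1/4}$. Applying \eqref{eq:ros} twice and using $d\ge2$,
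\[
\|\ip{F,U-S}\|_*\lessapprox L\cdot L^{-d/2-1/4}+L^2\eta L^{-1/4}\lessapprox L^{-1/4}.
\]

Finally let $v(z)=\ip{(\tilde\psi_z^{(2)}-\tilde\psi_z^{(1)})^2,1-\chi}$. By Freedman's inequality, w.h.p.\ $|T|\lesssim\sqrt L$ everywhere, and $\tilde T=T$ wherever $v\le L^{-3/2}$. It therefore suffices to show that $K'(z_0-\cdot)$ has negligible integral over $\{v>L^{-3/2}\}$. Shapes with $|r|>3L$ carry negligible mass, so consider a single $\kappa_{r,V'}$ with $|r|\le3L$. Let $\chi'$ be $1-\chi$ restricted to times in $[n^{1/3},n]$, and let $K^{\rm far}$ be the sum of $\kappa_{r',V}$ over $r'$ far from $r$. The near shapes have total mass $\lessapprox1$, so
\[
v\lessapprox L^{-d}\,(1+K^{\rm far}*\chi').
\]
Hence $v>L^{-3/2}$ forces $K^{\rm far}*\chi'\ge1$, and the integral in question is at most
\[
\big\langle(\kappa_{r,V'}*K^{\rm far})(z_0-\cdot),\chi'\big\rangle.
\]
By Lemmas~\ref{lem:env}(d) and~\ref{lem:freeze}, this is negligible w.h.p.
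\end{proof}

The next lemma shows that the drift does not change variances to leading order.

\begin{lemma}\label{lem:var}
Let $F$ be a deterministic average of functions bounded by $CK^2(z_0-\cdot)$, where the points $z_0$ have times in $[n/2,n]$. Suppose that $F$ is supported on times at most $t\le n$. Then w.h.p., either the run has failed by time $t$, or $\ip{F,b}=o(1)$.
\end{lemma}
\begin{proof}
We have $\|F\|_1\lesssim1$. At negligible cost in $L^1$ we may discard the times before $\sqrt n$ and replace the bound $CK^2$ by $C\eta K$. Before failure $\ip{F,b}=\ip{F-\bar F,\tilde b}$, where $\bar F$ is the average of the spatial translates of $F$. By Lemma~\ref{lem:error}, w.h.p.\ $\tilde b=U+o(1)$ at all remaining times. By \eqref{eq:ros}, $\|Y_s\|_*\lesssim\sqrt L$, and a second application gives
\[
\|\ip{F-\bar F,U}\|_*\lesssim\sqrt L\,\eta\,\big(\sqrt L\|R\|_2+L\|R\|_\infty\big)\lessapprox L^{3/2-d}.\qedhere
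\]
\end{proof}

\begin{propos}\label{prop:nofail}
If $n_0$ is large, then with probability at least $\frac12$ the run never fails.
\end{propos}
\begin{proof}
It suffices to show that w.h.p.\ the first failure does not occur at time $n$. Fix $z=(x,n)$ and suppose there is no earlier failure. By \eqref{eq:psi} and Lemma~\ref{lem:var}, w.h.p.\ $v_s\le v_*$ for all $s$. For $F\in\{u,u_x\}$, Taylor's formula and the heat equation give
\[
F(S_s,v_s)=F(0,0)+\sum F_x\,dS+\tfrac12\sum F_{xx}\,(dS^2-dv)+O\Big(\eta\sum(dS^2+dv)\Big),
\]
with derivatives evaluated at the preceding step. The martingales $\sum F_{xx}(dS^2-dv)$ and $\sum(dS^2-dv)$ have increments and predictable variation $O(\eta^2)$. So the last two terms are $O(\eta\sqrt L)$ for all $s$, w.h.p.

The case $F=u_x$ gives $Y_s=u_x(S_s,v_s)+O(\eta\sqrt L)$. Apply Freedman's inequality to $\sum(Y-u_x)\,dS$, stopped when this estimate first fails. Together with the case $F=u$, this gives $U(z)=u(S_{n-1},v_{n-1})+O(\eta L)$. By Lemma~\ref{lem:error}, $|\tilde b(z)|\le(1-\eps)\beta/2+o(1)$.
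\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Upon a failure the overseer starts a fresh run with the clock reset to $n_0$. Almost surely some run never fails, and the finitely many earlier points do not affect the $\limsup$. So consider a single run, a time $n\ge2n_0$, and the event that there is no failure up to time $n$. Up to an additive $O(1)$, it suffices to treat the $O(n^{2d})$ boxes $B$ with corners in $n^{-1}\Z^d$. We use all w.h.p.\ estimates with $A=2d+2$. In this proof $C$ does not depend on $\delta$.

Testing \eqref{eq:id} against $\ind_B-|B|$ gives
\[
\sum_{s\le n}(\ind_B(Z_s)-|B|)=M(\chi f^{(1)})+M((1-\chi)f^{(2)})+\ip{f^{(3)},E},\qquad f^{(l)}_s=\Phi^{(l)}_{n,s}(\ind_B-|B|).
\]
By \eqref{eq:pieces} and Lemma~\ref{lem:error}, the third term is $o(V')=o(L^{d+1/2})$. By Lemma~\ref{lem:norm}(a), applied with $\theta/\delta$, and Freedman's inequality, the second is at most $C\sqrt\delta L^{d+1/2}$ in absolute value.

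For the first term, let $\cU_p$ consist of the indices $(+,p,B',t)$ such that $0\le n-t\le n^{1-p_0-4\delta}$ and each endpoint of $B'$ is within $n^{-p_j^\iota-4\delta}$ of the corresponding endpoint $x_j^\iota$ of $B$. Then $|\cU_p|\ge n^{-e(p)-C\delta}$. Let $\bar a_p$ be the average of $a_i$ over $\cU_p$. On the support of $\alpha\varphi_{p,c}$ we have $|k_j|\le n^{p_j^{c_j}+3\delta}$ and $\ip k\gtrsim n^{1-p_0-3\delta}$. So, by Parseval's identity, $a_i$ varies by $o(1)$ in $L^2$ over $\cU_p$.

Now $\sum_p\mu_p\cA_{B,n}^{(\alpha\varphi_{p,c})}=\cA_{B,n}^{\alpha\Lambda}$, and the frequencies with some $k_j=0$ contribute $O(L^{2d-1})$ to $\|f^{(1)}\|_2^2$. By Lemma~\ref{lem:norm}(a), the difference $f^{(1)}-\gamma_n^{-1}\sum_p\mu_p\bar a_p$ has $L^2$ norm at most $C\sqrt\delta L^d$ and supremum $\lesssim L^{d-1}$. Hence w.h.p.
\begin{equation}\label{eq:dec}
M(\chi f^{(1)})\le\gamma_n^{-1}\sum_p\mu_pM(\chi\bar a_p)+C\sqrt\delta L^{d+1/2}.
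\end{equation}

We have $\log w_i(n)\ge M(\chi a_i)-(\frac12+o(1))\sum_s\xi_s(\chi_sa_{i,s})^2$. By Freedman's inequality, the average over $\cU_p$ of this sum of squares is w.h.p.\ at most $\avg\ip{a_i^2,1+b}+o(L)$. Since $a_i^2/L$ is dominated by a constant times a sum of $2^d$ translates of $K^2$, Lemma~\ref{lem:var} shows that this equals $\avg\|a_i\|_2^2+o(L)$. Jensen's inequality and Lemma~\ref{lem:freeze} now give
\[
M(\chi\bar a_p)\le(e(p)+C\delta)L+\tfrac12\avg_{\cU_p}\|a_i\|_2^2.
\]
Apply Lemma~\ref{lem:norm}(b), and note that $\int_\Delta\sum_p\mu_p\alpha^2\varphi_{p,c}^2/\theta\le\int_\Delta1/(\Lambda\theta)=J^2/\Theta$. Thus \eqref{eq:dec} is at most $L^{d+1/2}$ times the sum of \eqref{eq:opt} and $C\sqrt\delta$. The indices of negative sign give the same bound for $-M(\chi f^{(1)})$. Choosing $\eps$ and then $\delta$ small, we conclude by the Borel--Cantelli lemma.\qed

\section{The lower bound}\label{sec:lower}

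\begin{propos}\label{prop:window}
Let $0<c'<c_d/\beta$. There is $A$ such that the following holds for all large $n$, for every strategy and every finite history. With conditional probability at least $L^{-A}$, the discrepancy exceeds $c'L^{d+1/2}$ either at present or after one of the next $n$ steps.
\end{propos}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Divide the first $N$ steps into windows of length $n=\lfloor N/\log^{A+2}N\rfloor$. The probability that the discrepancy never exceeds $c'L^{d+1/2}$ is at most $\exp(-\frac12\log^2N)$. This is summable, and $L\sim\log N$.
\end{proof}

We now prove the proposition. Call the present time $0$, and let $D_t$ be the counting measure of the points kept by time $t$, minus their number times Lebesgue measure. Thus $D_t-D_{t-1}=\xi_t+b_t$. Let $t_*$ be the first time $t\ge0$ at which the discrepancy exceeds $c'V'$. For the rest of the section we assume, for a contradiction, that
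\begin{equation}\label{eq:contra}
\Pr(t_*\le n)\le L^{-A}
\end{equation}
for a large constant $A$, along a sequence of values of $n$, strategies and histories.

\subsection{Tilted measures}
Let $\Theta=\beta^2/(2^d\pi)$. For $g$ as above, a positive profile $\theta$ and an interior profile $\alpha\ge0$, put
\[
\rho=\frac{\|g\|_2^2\alpha^2}{2\theta},\qquad
\mathcal G=\pi^{-d}\bigg[\|g\|_1\int_\Delta\frac\alpha\theta-\Big(\frac\Theta2\|G\|_2^2\int_\Delta\frac{\alpha^2}{\theta^3}\Big)^{1/2}\bigg].
\]
Fix $c''\in(c',c_d/\beta)$. For every small $\eps>0$ we can choose these data so that
\begin{equation}\label{eq:slack}
\mathcal G>c'',\qquad\int_\Delta\rho\,\omega_p\le(1-\eps)e(p)\quad\text{for all }p.
\end{equation}
Indeed, take a nearly optimal admissible function. Truncate it and mix it with a constant so that it is bounded above and below, and multiply it by $1-2\eps$. Call the result $\rho$. The choices $g=e^{-x}$, $\theta=\Theta\rho^{1/3}/\int\rho^{1/3}$ and $\alpha=2\sqrt{\rho\theta}$ give $\mathcal G=\pi^{-d}\Theta^{-1/2}(\int\rho^{1/3})^{3/2}$, which is close to $c_d/\beta$. Now approximate $g$ as before, and approximate $\alpha$, $\theta$ and $1/\theta$ boundedly and almost everywhere. The constraints with $e(p)$ small survive because $\int\omega_p\le e(p)^d$ and $d\ge2$. The others survive by convergence in $L^1$.

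In this section an index is a pair $i=(B,t)$ with $n/2<t\le n$. Under $di$, the corner $x^0$ of $B$ is uniform in $\T^d$, the side lengths $h$ are uniform in $[\eps,2\eps]^d$, and $t$ carries counting measure. We write $\avg$ for the normalized integral and $z_i^c=(x^c,t)$. We use $\sigma_n$ and $\lambda=\lambda_n$ at all times in the definition of $\cA$. Let $\delta$ be the reciprocal of a large integer, to be chosen. For patterns $p$ with entries in $\delta\Z$ put
\[
a_i=\gamma\cA^\alpha_{B,t},\qquad a_i^p=\gamma\cA_{B,t}^{(\alpha\varphi_{p,c})},\qquad\gamma=\pi^dL^{1/2-d}.
\]
These functions are $O(L^{-1/2})$, and are also $\lesssim\sqrt L\sum_cK(z_i^c-\cdot)$.

Since $\alpha$ is interior, there is $c_0>0$ such that only shapes with $\min_j2^{r_j}\ge n^{c_0}$ and $2^{|r|}\le n^{1-2c_0}$ occur. Call such kernels \emph{interior}. They vanish for $\tau>n^{1-c_0}$, and their time slices have $L^1$ norm at most $n^{-c_0}$. In particular the error in \eqref{eq:cov}, summed over time, is negligible in every use below.

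Let $\zeta_i$ be the first $s$ at which, for some $p$,
\[
\cE_s(a_i)>\exp\big(\tfrac12\|a_i^p\|_2^2+\delta L\big)\,\cE_s(a_i-a_i^p).
\]
Put $\nu_i(s)=\cE_{s\wedge\zeta_i}(a_i)$. Let $\Pr_i$ be the probability measure with density $\nu_i(n)$, and $\E_i$ its expectation. Finally write
\[
[i,i']=\min_{c,\tilde c}\,[z_i^c-z_{i'}^{\tilde c}],\qquad C(i,i')=\max_s|\E\nu_i(s)\nu_{i'}(s)-1|.
\]

\begin{lemma}\label{lem:second}
If $\delta$ is small enough, then $C(i,i')\lessapprox L^{1-d}$ whenever $[i,i']\ge e^{-\ell}$, and $\int_{[i,i']<e^{-\ell}}C(i,i')\,di'$ is negligible, uniformly in $i$. Consequently, the average of $\nu_i(n)$ over any deterministic set of measure at least $L^{-C}$ is bounded in $L^2(\Pr)$.
\end{lemma}
\begin{proof}
By \eqref{eq:cov} and induction on $s$, the product of stopped versions of $\cE(f)$ and $\cE(f')$ has mean within $e^Q-1$ of $1$, where $Q$ is $2\ip{|f|,|f'|}$ plus a negligible term. For $a_i$ and $a_{i'}$, Lemma~\ref{lem:env}(a) gives
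\[
Q\lesssim L^{1-d}\big(1+\log_+(V/[i,i'])\big)^d.
\]
This proves the first claim. Since $d\ge2$, there is also $\delta_0>0$, independent of $\delta$, such that $e^Q\le[i,i']^{-1/2}$ when $n^{-\delta_0}\le[i,i']<e^{-\ell}$. By the measure bound in Lemma~\ref{lem:env}(a), this range contributes a negligible amount.

Suppose that $[i,i']<n^{-\delta_0}$. Let $p$ be the largest pattern with entries in $\delta\Z$ such that $1+|t-t'|\le n^{1-p_0}$ and each $x_j^\iota$ is within $n^{-p_j^\iota}$ of an endpoint of the $j$-th side of $B'$. For given $p$, these indices $i'$ have measure $\lesssim\min(n^{-e(p)},n^{-\delta_0}L^d)$.

Every nonzero piece of $a_i-a_i^p$ at the corner $c$ has $2^{r_j}\gtrsim n^{p_j^{c_j}+2\delta}$ for some $j$, or $2^{|r|}\lesssim n^{1-p_0-2\delta}$. By the maximality of $p$ and Lemma~\ref{lem:env}(d), $\ip{|a_i-a_i^p|,|a_{i'}|}$ is negligible. The definition of $\zeta_i$, Lemma~\ref{lem:norm}(b) and \eqref{eq:slack} give
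\[
\nu_i(s)\le n^{(1-\eps)e(p)+C\delta}\,\cE_{s\wedge\zeta_i}(a_i-a_i^p),
\]
with $C$ independent of $\delta$. Hence $C(i,i')\lesssim n^{(1-\eps)e(p)+C\delta}$. Each of the finitely many patterns thus contributes $\lesssim n^{-\eps\delta_0+C\delta}L^d$, which is negligible for small $\delta$.
\end{proof}

\subsection{Variances under the tilted measures}

\begin{lemma}\label{lem:clock}
Let $f$ be an interior kernel of volume $V$, and $f'$ a kernel of volume $V$ or $V'$. For any corners $c,\tilde c$,
\[
\avg\E_i\big|\ip{f(z_i^c-\cdot)\,f'(z_i^{\tilde c}-\cdot),\,b}\big|\lessapprox V^2L^{-d/2}.
\]
The same holds with $\E$ in place of $\E_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:env}(d), only $c=\tilde c$ and the $\lessapprox L^d$ near pairs of shapes matter. For such a pair let $F=f_rf'_{r'}/V$. By \eqref{eq:pieces}, $\|F\|_1\lesssim1$ and $\|\partial_jF\|_1\lesssim2^{r_j}$, and the time difference of $F$ has $L^1$ norm $\lesssim2^{-|r|}/V$. So $b*F$ varies by $O(L^{-d})$ on cells with spatial sides of order $L^{-d}2^{-r_j}$ and duration of order $2^{|r|}$. Partition the indices according to the cell containing $z_i^c$. Lemma~\ref{lem:second} and Cauchy--Schwarz give
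\[
\avg\E_i|b*F(z_i^c)|\lesssim L^{-d}+N_F^{1/2},\qquad N_F=\avg\E|b*F(z_i^c)|^2.
\]
The same bound clearly holds with $\E$. By Cauchy--Schwarz over the pairs, it suffices to prove $\sum_FN_F\lessapprox1$.

Expand $N_F$ by Parseval's identity in space. The spectrum of $F$ lies in $|k_j|\lesssim2^{r_j+\ell}$. A given $k$ lies in this range and satisfies $\ip k\ge2^{|r|-\ell}$ for $\lessapprox1$ pairs. As $\sum_\tau|\hat F(k,\tau)|\lesssim1$ and $|b|\le1$, Young's inequality in time shows that these frequencies contribute $\lessapprox1$ in total.

For $\ip k<2^{|r|-\ell}$ write $b_s=(D_s-D_{s-1})-\xi_s$. There are $\lesssim2^{|r|-\ell}L^d$ such frequencies and $\sum_\tau|\hat F|^2\lesssim2^{-|r|}$, so the noise contributes a negligible amount. For $s<t_*$ we have $\sum_k|\hat D_s(k)|^2/\ip k^2\lesssim V'^2$. To see this, convolve $D_s$ with $\prod_j\{y_j\}$, whose translates are bounded mixtures of indicators of boxes. On $\{t_*>n\}$, summation by parts in time therefore bounds the contribution of $D_s-D_{s-1}$ by $O(2^{-2\ell}V'^2)$. The event $\{t_*\le n\}$ contributes $O(L^{-A})$, because $b*F$ is bounded.
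\end{proof}

\begin{lemma}\label{lem:stop}
Put $q_i=\Pr_i(\zeta_i\le n)$. Then $\avg q_i\lessapprox L^{-d/2}$.
\end{lemma}
\begin{proof}
Fix $p$ and a small $\mu>0$. If $X$ and $X'$ are centered and uniformly $o(1)$, Taylor's formula gives
\[
\E(1+X)^{1+\mu}(1+X')^{-\mu}\le1+\tfrac12\mu(1+2\mu)\E(X-X')^2.
\]
Hence the following process, stopped at $\zeta_i$, is a $\Pr_i$-supermartingale:
\[
\Big(\frac{\cE_s(a_i)}{\cE_s(a_i-a_i^p)}\Big)^\mu\exp\Big(-\tfrac12\mu(1+2\mu)\sum_{v\le s}\int(a^p_{i,v})^2(1+b_v)\Big).
\]
Choose $\mu$ so that $2\mu\|a_i^p\|_2^2\le\delta L/4$. Outside an event of $\Pr_i$-probability at most $n^{-\mu\delta/4}$, the pattern $p$ can then cause stopping only if $\ip{(a_i^p)^2,b}\ge\delta L$. Now use Markov's inequality and Lemma~\ref{lem:clock}, noting that $\gamma^2V^2\asymp L$.
\end{proof}

\subsection{Linearization}

\begin{lemma}\label{lem:lin}
For $z=(y,s)$ with $1\le s\le n$, let $F_z(i)$ be deterministic with $|F_z(i)|\lesssim K'(z_i^c-z)$. Let $s'$ be $s$ or $s-1$. Then
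\[
\frac1n\int\E\Big|\int F_z(i)\big(\nu_i(s')-1-M_{s'}(a_i)\big)\,di\Big|^2dz\lessapprox L^{-1/2}.
\]
\end{lemma}
\begin{proof}
The inner integral equals $M_{s'}(\Gamma)$, where, with $\phi(i)=F_z(i)a_i(y',v)$,
\[
\Gamma(y',v)=\int\phi\,(\nu_i(v-1)-1)\,di-\int\phi\,\nu_i(v-1)\ind_{\zeta_i<v}\,di.
\]
Let $X=\int|\phi|\nu_i(v-1)\ind_{\zeta_i<v}\,di$ and $X'=\int|\phi|(\nu_i(v-1)-1)\,di$. Since $0\le X\le\|\phi\|_1+X'$, we have $X^2\le2\|\phi\|_1X+4X'^2$. Therefore
\[
\E\Gamma(y',v)^2\lesssim\iint|\phi(i)\phi(i')|\,\big(q_i+C(i,i')\big)\,di\,di'.
\]
Integrating over $(y',v)$ and $z$ bounds the quantity in the lemma by a constant times
\[
\frac1n\iint R'(z_i^c-z_{i'}^c)\,\ip{|a_i|,|a_{i'}|}\,\big(q_i+C(i,i')\big)\,di\,di'.
\]
The product of the first two factors is at most $L^C$. Its integral over $i'$, computed first with the side lengths of $B'$ fixed, is $\lesssim L\|R'*R\|_\infty\le L\|K'*K\|_2^2\lessapprox L^{1/2}$. Lemmas~\ref{lem:second} and~\ref{lem:stop} now give the bound $\lessapprox L^{1/2}(L^{-d/2}+L^{1-d})$.
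\end{proof}

\subsection{Proof of Proposition~\ref{prop:window}}
Let $\Phi_\tau=\Op[g(\tau\lambda/\sqrt L)]$, and let $\psi_\tau$ be the convolution kernel of $\Phi_\tau-\Phi_{\tau-1}$. Put $f_i(\cdot,s)=\Phi_{t-s}u_B$ for $1\le s\le t$. Then $|\psi|\lesssim K'$ and $|f_i|\lesssim V'\sum_cK'(z_i^c-\cdot)$. Let
\[
J_s(y)=\ind_{s<t_*}\,(D_s-D_0)(\mathsf s(\cdot-y)).
\]
This function is adapted, has spatial mean zero, and is $O(V')$. By summation by parts, on $\{t_*>n\}$ the number $D_t(u_B)$ equals
\begin{equation}\label{eq:X}
X_i:=D_0(u_B)+M(f_i)+\ip{b,f_i}-\sum_c\pm\sum_{s<t}\int\psi_{t-s}(x^c-y)J_s(y)\,dy.
\end{equation}
On this event $|D_t(u_B)|\le3^dc'V'$. If $B$ does not wrap around the torus, as happens for all but a fraction $2d\eps$ of the indices, the factor $3^d$ improves to $(1+2\eps)^d$.

Under $\Pr_i$ all conditional densities are at most $4$, so $\E_iX_i^2\le L^C$. Also $\avg\Pr_i(t_*\le n)\lesssim L^{-A/2}$, by \eqref{eq:contra} and Lemma~\ref{lem:second}. For large $A$ we conclude that
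\begin{equation}\label{eq:Xup}
\avg\E_iX_i\le(1+C_d\eps)\,c'V'+o(1).
\end{equation}
We now estimate the four terms of \eqref{eq:X} separately. The first averages to zero by translation invariance.

\emph{The last term.} Its average is a bounded combination of the quantities
\[
\frac1n\sum_s\E\int J_s(y)\int\ind_{s<t}\,\psi_{t-s}(x^c-y)\,\nu_i(s)\,di\,dy.
\]
By Lemma~\ref{lem:lin} we may replace $\nu_i(s)$ by $1+M_s(a_i)$ at a cost of $o(V')$. The constant $1$ contributes nothing, since $\int J_s=0$. For fixed $h$ and $t$, the function $x^0\mapsto M_s(a_i)$ has spectrum in $\{(t-s)\lambda\lesssim1\}$, while $\psi_{t-s}$ has spectrum in $\{(t-s)\lambda\gtrsim\sqrt L\}$. So $M_s(a_i)$ contributes nothing either.

\emph{The second term.} The number $\E_iM(f_i)$ is the $\E_i$-expectation of the sum, up to time $\zeta_i$, of the covariances \eqref{eq:cov} of $f_i$ and $a_i$. By Cauchy--Schwarz $\ip{|f_i|,|a_i|}\lesssim V'L^{1/4}$. So by Lemmas~\ref{lem:stop} and~\ref{lem:clock}, removing first the stopping and then $b$ costs $o(V')$ on average. On the support of $\alpha(\sigma_n)$, the mean of $|\hat u_B(k)|^2$ over $B$ is
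\[
m(k)=(1+O(n^{-c_0}))\,2^d\prod_j(2\pi k_j)^{-2}.
\]
Moreover $g(\tau\lambda/\sqrt L)=1$ wherever $g(\tau\lambda)\ne0$. By Parseval's identity and \eqref{eq:sum},
\[
\avg\E_iM(f_i)=\avg\ip{f_i,a_i}+o(V')=\Big(\pi^{-d}\|g\|_1\int_\Delta\frac\alpha\theta+o(1)\Big)V'.
\]

\emph{The third term.} Since $b$ is predictable and $\int f_i(z)\,di=0$, Lemma~\ref{lem:lin} gives
\[
\avg\E_i\ip{b,f_i}=\frac1{\lceil n/2\rceil}\,\E\ip{b,\Xi}+o(V'),\qquad\Xi(y,s)=\int f_i(y,s)M_{s-1}(a_i)\,di.
\]
The function $\Xi$ has spatial mean zero, is at most $L^C$ in $L^2(\Pr)$, and vanishes for $s\le n/2-n^{1-c_0}$. So only the times $n/2<s\le n-n^{1-c_0}$ matter. At those times $\Xi(z)=M(\Psi(z-\cdot))$, where
\[
\hat\Psi(k,\tau)=\gamma\,m(k)\,\alpha(\sigma_n(k))\sum_{\tau'\ge\tau}g(\tau'\lambda)\qquad(\tau\ge1).
\]
At negligible cost in $L^2$ we replace $m$ by its main term and the sum by $G(\tau\lambda)/\lambda$, and include $\tau=0$. Then $\Psi/\sqrt L$ is an interior kernel of volume $V$, and by \eqref{eq:sum}
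\[
\|\Psi\|_2^2=\Big(\frac{\|G\|_2^2}{2^d\pi^{2d}}\int_\Delta\frac{\alpha^2}{\theta^3}+o(1)\Big)V'^2.
\]
Choose $z$ uniformly in this range of times, and consider the martingale $M(\Psi(z-\cdot))/\|\Psi\|_2$. By Lemma~\ref{lem:clock}, its predictable variation tends to $1$ in probability. The fourth moments of its increments sum to $O(\|K\|_4^4)=o(1)$. These two conditions imply convergence to a standard Gaussian, by the martingale central limit theorem \cite[Section 3.2]{HH}. The second moments are bounded, so the mean absolute value tends to $\sqrt{2/\pi}$. By \eqref{eq:budget},
\begin{equation}\label{eq:loss}
\avg\E_i\ip{b,f_i}\ge-\frac\beta{\sqrt{2\pi}}\|\Psi\|_2-o(V').
\end{equation}

Adding the four terms gives $\avg\E_iX_i\ge(\mathcal G-o(1))V'$. By \eqref{eq:slack}, this contradicts \eqref{eq:Xup} once $(1+C_d\eps)c'<c''$.\qed

\section{Two choices}\label{sec:choice}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
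The drifts available to a $(1+\beta)$-choice strategy are exactly the functions $b(x)=\int Q(x,x')\,dx'$ with $Q$ antisymmetric and $|Q|\le\beta$. Here $\frac12+Q(x,x')/(2\beta)$ is the probability of preferring $x$ to $x'$. Thus $|b|\le1$ still holds, and \eqref{eq:budget} is replaced by
\[
\Big|\int bF\Big|\le\frac\beta2\iint|F(x)-F(x')|\,dx\,dx'.
\]

The lower bound used \eqref{eq:budget} only in \eqref{eq:loss}. Apply the central limit theorem to $\Xi(x,s)-\Xi(x',s)$ instead. By Lemma~\ref{lem:env}(d), the two kernels have negligible overlap for all but a negligible set of pairs $(x,x')$. So the variance doubles, which has the effect of replacing $\beta$ by $\sqrt2\beta$.

For the upper bound, double $\Theta$, and define $u$ and $v_*$ with $2\beta$ and $2\varsigma$ in place of $\beta$ and $\varsigma$. Construct $U(x,x',t)$ as before, from the kernel $\tilde\psi^{(1)}_{(x,t)}-\tilde\psi^{(1)}_{(x',t)}$. It is antisymmetric, because $u$ is odd. Parseval's identity and \eqref{eq:cos}, used as in Lemma~\ref{lem:norm}(b), give $\ip{\psi^{(1)}_{(x,t)},\psi^{(1)}_{(x',t)}}\ge-o(1)$. So the new kernel has squared norm at most $(1-3\eps)(2\varsigma)^2+o(1)$. Put
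\[
U(x,t)=\int\big(U(x,x',t)+S(x',t)\big)\,dx',
\]
and keep the other definitions. With $\varrho=\tilde b-U$, the drift $\tilde b_t-\int\tilde b_t$ is realized by
\[
Q(x,x')=U(x,x',t)+\varrho(x,t)-\varrho(x',t),
\]
and a run fails when $\|Q\|_\infty>\beta$. For each fixed shift $x'-x$, the integrands in Lemmas~\ref{lem:error} and~\ref{lem:var} are bounded by sums of at most four translates of the previous bounds. Both lemmas follow on averaging over the shift. The proof of Proposition~\ref{prop:nofail} then gives $|Q|\le(1-\eps)\beta+o(1)$. The rest is unchanged, and doubling $\Theta$ divides the minimum of \eqref{eq:opt} by $\sqrt2$.
\end{proof}

\section{The constant in the plane}\label{sec:plane}

\begin{propos}
Let $x_*=(4-\sqrt7)/9=0.1504\ldots$. Then $I_2=x_*^{2/3}(4-\frac{18}5x_*)$, so \eqref{eq:c2} holds.
\end{propos}
\begin{proof}
For $0\le x\le x_*$ let $p(x)$ have $p_0=1-x$ and all other entries $1-2x$. Then $e(p(x))=4-9x$ and $\int\omega_{p(x)}=\frac12-\frac92x^2$. The number $x_*$ solves $\frac12-\frac92x^2=x(4-9x)$. Put
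\[
1/\rho=\min\big(x_*,\ 1-\sigma_0,\ (1-\sigma_1)/2,\ (1-\sigma_2)/2\big).
\]
Then $\omega_{p(x)}=\ind_{\rho\le1/x}$. Direct integration gives $\int\rho\,\omega_{p(x)}=e(p(x))$ and $\int\rho^{1/3}=x_*^{2/3}(4-\frac{18}5x_*)$. The function $\rho^{-2/3}$ is a positive mixture of the $\omega_{p(x)}$. So every admissible $\rho'$ satisfies
\[
\int\rho'^{1/3}\le\int\rho^{1/3}+\frac13\int\rho^{-2/3}(\rho'-\rho)\le\int\rho^{1/3}.
\]

It remains to check that $\rho$ is admissible. Given $p$, follow the entrywise minimum $p\wedge p(x)$ as $x$ decreases from $x_*$ to $0$. The moving sides lie where $\rho=1/x$. They have length at most $x$ for the entry $p_0$, and length at most $2x$ with weight $\frac12$ for the other entries. So $\int\rho\,\omega_{p\wedge p(x)}$ grows no faster than the sum of the entries, and it vanishes while that sum is at most $1$. It therefore suffices to prove $\int\omega_p\le x_*e(p)$ for all $p$.

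Suppose that $(p_j^0,p_j^1)=(a,a')$ with $a\ge a'$. Both $\int\omega_p$ and the sum of the entries are the averages of their values for $(a,a)$ and $(a',a')$. If the integral for $(a',a')$ vanishes, we may instead lower $a'$ to $0$. So we may assume that each pair is either $(a_j,0)$ or a \emph{doubled} pair $(a_j,a_j)$. Put $a_0=p_0$ and $m=a_0+a_1+a_2-1$, which we may assume positive. Write $e=e(p)$, and let $X$ be the area of $\{\sigma\in\Delta:\sigma_j\le a_j,\ j=0,1,2\}$. Then $X\le\min(\frac12,\frac12m^2,a_ia_j)$ for $i\ne j$.

If no pair is doubled, then $\int\omega_p=X/4\le m/8<x_*e$. If exactly one pair is doubled, say the first, then $e=m+a_1$ and $X\le\frac12(m^2-(m-a_1)_+^2)\le e^2/6$. Hence $\int\omega_p=X/2\le e/\sqrt{48}<x_*e$.

If both pairs are doubled, then $\int\omega_p=X$ and $e=m+a_1+a_2\ge(2+\sqrt2)\sqrt X$. This suffices when $X\le\frac14$. When $X>\frac14$, all the sums $a_i+a_j$ exceed $1$, and Cauchy--Schwarz gives
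\[
X=\frac12-\frac12\sum_{j=0}^2(1-a_j)^2\le\frac12-\frac{(4-e)^2}{18}\le x_*e.\qedhere
\]
\end{proof}

\end{document}
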